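\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rhp}[thm]{Riemann-Hilbert problem}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Long-time asymptotics for the massive Thirring model\\ from Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saalmann's theorem on modified scattering for soliton-free solutions of the massive Thirring model with data in $H^2\cap H^{1,1}$. The Jost matrix is divided by an explicit matrix, and Cauchy's formula is applied to the quotient. One estimate for an oscillatory integral then yields both an a priori bound and the asymptotics. No $\overline\partial$-problem and no existence theory for Riemann-Hilbert problems is needed. The argument is Lorentz invariant, so the result is uniform up to the light cone. Convergence to a multi-soliton for data with eigenvalues follows by an algebraic factorization.
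\end{abstract}

\section{Introduction}
This paper is about the behavior as $t\to\infty$ of solutions $u,v:\R\times\R\to\C$ of the massive Thirring model
\begin{equation}\label{mtm}
 \left\{\begin{array}{l}
 i(u_t+u_x)+v+u|v|^2=0,\\
 i(v_t-v_x)+u+|u|^2v=0,
 \end{array}\right.\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{equation}
The system goes back to \cite{Th}, and its Cauchy problem has global solutions \cite{Ca}. It has a Lax pair \cite{Mi,KM}, which assigns to the data a reflection coefficient $p$ and, generically, finitely many eigenvalues with norming constants. Pelinovsky and Saalmann \cite{PS} put this transform on a rigorous footing.

Candy and Lindblad \cite{CL} obtained modified scattering for small data by PDE methods. Large data were treated by Saalmann \cite{Sa,SaT}, and later, under stronger assumptions, by He, Liu and Qu \cite{HLQ}. These works use the steepest descent method of Deift and Zhou \cite{DZ93} in the $\overline\partial$ form of Dieng, McLaughlin and Miller \cite{DMM}. We give a simpler proof of the main theorem of \cite{Sa}, in the following slightly stronger form. The set $\mathcal G_0$ consists of the data without eigenvalues and resonances, see Definition \ref{dG}.

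\begin{thm}\label{main}
Let $(u_0,v_0)\in\mathcal G_0\cap X_{2,1}$. There are constants $C,\tau_0$, depending only on $(u_0,v_0)$, and bounded functions $f_\pm:(-1,1)\to\C$ with the following property. Put $\tau=\sqrt{t^2-x^2}$ and
\[
 F_\pm=e^{\mp i\tau+i|f_\pm(x/t)|^2\ln\tau}f_\pm(x/t).
\]
Then, whenever $t>|x|$ and $\tau\ge\tau_0$,
\begin{equation}\label{asym}
 \left|u(t,x)-\frac{F_-+F_+}{\sqrt{t-x}}\right|\le\frac{C\tau^{-1/4}}{\sqrt{t-x}},\qquad
 \left|v(t,x)-\frac{F_--F_+}{\sqrt{t+x}}\right|\le\frac{C\tau^{-1/4}}{\sqrt{t+x}}.
\end{equation}
There are absolute constants $c_0,c>0$ such that one can take $C=c\|(u_0,v_0)\|_{X_{2,1}}$ when $\|(u_0,v_0)\|_{X_{2,1}}\le c_0$.
\end{thm}

Here $X_{2,1}=(H^2(\R)\cap H^{1,1}(\R))^2$, where $f\in H^{1,1}$ means that $f$ and $f'$ lie in $L^{2,1}=L^2((1+x^2)dx)$. In the region $\varepsilon\le\sqrt{(t+x)/(t-x)}\le\varepsilon^{-1}$ we have $t\pm x\ge\varepsilon\tau$. Both errors are then at most $C\varepsilon^{-1/2}\tau^{-3/4}$, which is \cite[Theorem 1.1]{Sa}. The functions $f_\pm$ are given in \eqref{fpm}. The proof differs from the earlier ones in three ways.
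\begin{itemize}
\item[(i)] No inverse problem is solved. Direct scattering supplies a matrix $M$ which is bounded for each $(t,x)$, and we prove $\sup|M|\lesssim1+\tau^{-1/4}\sup|M|$. This replaces the inverse scattering theorem, the small-norm Riemann-Hilbert problems and the $\overline\partial$-problem.
\item[(ii)] We stay in the plane of the original spectral parameter. There a rational substitution makes the phase exactly quadratic on a whole sector. So the phase is not expanded, no contour is truncated, and $u$ and $v$ are read off at the two ends of one ray.
\item[(iii)] Of the regularity of $p$ we use only its $H^1$ norm in the logarithm of the spectral parameter, which is Lorentz invariant and easily bounded. The proof in \cite{Sa} uses $H^1$ regularity across the origin. The authors of \cite{HLQ} consider that point left open in \cite{SaT}, and settle it assuming also $u_0'',v_0''\in L^{2,1}$. Here it does not arise.
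\end{itemize}

Several ingredients are borrowed. The scalar function $\delta$ is from \cite{DZ93}, its regularized form $d$ is from \cite{DMM}, and the parabolic cylinder model is due to Its \cite{Its}. Comparison on the real line with a frozen reflection coefficient occurs in \cite{DZ03}, where resolvent bounds in $L^p$ give every exponent below $3/4$; see also \cite{Do}. Lemma \ref{osc} is a variant of the double integral estimates of \cite{DMM} that needs no extension of the data. Both $u$ and $v$ are recovered from one problem in \cite{HLQ} as well. Beyond textbook analysis, the proof of Theorem \ref{main} quotes only the direct scattering facts in Section \ref{sDirect} and the classical formulas \eqref{conn} and \eqref{weber} for Weber's function.

The second theorem of \cite{Sa} follows from the same estimate.

\begin{thm}\label{solres}
Let $(u_0,v_0)\in\mathcal G_N\cap X_{2,1}$ have scattering data $(p,\{\lambda_j,C_j\}_{j=1}^N)$, and let $\varepsilon>0$. Let $(u_{sol},v_{sol})$ be the $N$-soliton with eigenvalues $\lambda_j$ and with the norming constants $\widetilde C_j\neq0$ of \eqref{Ctilde}. There are $C,t_0$, depending only on $u_0,v_0,\varepsilon$, such that
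\[
 |u-u_{sol}|+|v-v_{sol}|\le Ct^{-1/2}\qquad\text{for }t>t_0,\quad\varepsilon\le\sqrt{\tfrac{t+x}{t-x}}\le\varepsilon^{-1}.
\]
\end{thm}

Section \ref{sDirect} recalls direct scattering. Section \ref{sStrategy} reduces Theorem \ref{main} to a statement with one large parameter, which is proved in Sections \ref{sPrep} and \ref{sQuot}. Section \ref{sSol} contains the proof of Theorem \ref{solres}.

\section{Direct scattering}\label{sDirect}
We write $\sigma_2,\sigma_3$ for the Pauli matrices, $\Sigma=(\R\cup i\R)\setminus\{0\}$, and $f^*(\lambda)=\overline{f(\bar\lambda)}$, entrywise for matrices. The spectral problem of \eqref{mtm} is $\psi_x=L\psi$ with
\[
 L=\frac i4\left(|u|^2-|v|^2+\lambda^2-\lambda^{-2}\right)\sigma_3
 -\frac{i\lambda}2\begin{pmatrix}0&\bar v\\v&0\end{pmatrix}
 +\frac i{2\lambda}\begin{pmatrix}0&\bar u\\u&0\end{pmatrix}.
\]
For $\lambda\in\Sigma$ let $\psi^{(\pm)}=[\varphi^\pm|\phi^\pm]e^{ix(\lambda^2-\lambda^{-2})\sigma_3/4}$ be the solutions with $[\varphi^\pm|\phi^\pm]\to I$ as $x\to\pm\infty$. The following is known for $(u,v)\in X_{2,1}$, see \cite[Lemmas 1--5 and Section 3]{PS}.

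The column $\varphi^\pm$ extends holomorphically to $\pm\Imag\lambda^2>0$, continuously up to $\Sigma$. Its first entry is even in $\lambda$, its second is odd, and $\phi^\pm=(-(\varphi_2^\pm)^*,(\varphi^\pm_1)^*)^T$. The vectors
\begin{equation}\label{gauge}
 (\varphi_1^\pm,\ v\varphi_1^\pm+\lambda\varphi_2^\pm)\quad(|\lambda|\ge1),\qquad
 (\varphi_1^\pm,\ u\varphi_1^\pm+\lambda^{-1}\varphi_2^\pm)\quad(|\lambda|\le1)
\end{equation}
are bounded. Along rays off $\Sigma$ they tend to $(g_\pm,0)$ at $\infty$ and to $(g_\pm^{-1},0)$ at $0$, respectively, where $g_\pm=\exp\frac i4\int_{\pm\infty}^x(|u|^2+|v|^2)$. On $\Sigma$,
\begin{equation}\label{scat}
 \psi^{(-)}=\psi^{(+)}\begin{pmatrix}\alpha&-\beta^*\\\beta&\alpha^*\end{pmatrix},\qquad\alpha\alpha^*+\beta\beta^*=1,
\end{equation}
with $\alpha$ even and $\beta$ odd. The function $\alpha=\det[\varphi^-|\phi^+]$ extends to $\Imag\lambda^2\le0$ and has unimodular limits there at $0$ and $\infty$ (see also Appendix \ref{app}).

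\begin{mydef}\label{dG}
We say $(u,v)\in\mathcal G_N$ if $\alpha$ has no zero on $\Sigma$ and exactly $N$ zeros $\lambda_1,\dots,\lambda_N$ in the second quadrant, all simple. The \emph{reflection coefficient} is $p=\beta/\alpha$. The \emph{norming constant} $C_j$ is defined by $\psi_1^{(-)}(\lambda_j)=C_j\alpha'(\lambda_j)\psi_2^{(+)}(\lambda_j)$, where the subscripts denote columns. An \emph{$N$-soliton} is a solution in $\mathcal G_N$ with $p=0$.
\end{mydef}

The flow preserves $X_{2,1}$: for $H^2$ see \cite{Ca}, and the weights propagate by Gronwall's inequality. It leaves $\alpha$ fixed and multiplies $p(\lambda)$ and $C_j$ by the value of $e^{-it(\lambda^2+\lambda^{-2})/2}$ at $\lambda$ and $\lambda_j$ \cite{KM,PS}. From now on $p$ and $C_j$ refer to $t=0$. At each $(t,x)$ define the \emph{Jost matrix}
\[
 M=[\varphi^+\,|\,\phi^-/\alpha^*]\quad(\Imag\lambda^2>0),\qquad M=[\varphi^-/\alpha\,|\,\phi^+]\quad(\Imag\lambda^2<0),
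\]
and put $\Theta=\frac12\left(\lambda^2(t+x)+\lambda^{-2}(t-x)\right)$. In these terms the facts above read as follows.

\begin{prop}\label{jost}
Let $(u_0,v_0)\in\mathcal G_N\cap X_{2,1}$ and fix $(t,x)$.
\begin{itemize}
\item[(a)] In each quadrant $M$ is meromorphic, continuous up to $\Sigma$, and bounded away from its simple poles $\pm\lambda_j,\pm\bar\lambda_j$. Also $\det M=1$, $M(-\lambda)=\sigma_3M(\lambda)\sigma_3$ and $M^*=\sigma_2M\sigma_2$.
\item[(b)] The boundary values $M_\pm$ from $\pm\Imag\lambda^2>0$ satisfy
$M_+=M_-\left(\begin{smallmatrix}1&-p^*e^{i\Theta}\\-pe^{-i\Theta}&1+pp^*\end{smallmatrix}\right)$.
\item[(c)] For some $g$ with $|g|=1$, $M$ tends to $g^{\sigma_3}$ at $\infty$ and to $g^{-\sigma_3}$ at $0$ along rays off $\Sigma$.
\item[(d)] Along these rays, $v=-\lim_{\lambda\to\infty}\lambda M_{21}/M_{11}$ and $u=-\lim_{\lambda\to0}\lambda^{-1}M_{21}/M_{11}$.
\item[(e)] At $\lambda_j$ the second column of $M$ is regular, and the residue of the first column is $C_je^{-i\Theta(\lambda_j)}$ times the second.
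\end{itemize}
\end{prop}

We measure odd functions on $\Sigma$ by the dilation invariant norm
\[
 \|p\|=\|p(e^{s/2})\|_{H^1_s(\R)}+\|p(ie^{s/2})\|_{H^1_s(\R)},
\]
which also controls $\sup|p|$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{reg}
If $(u_0,v_0)\in\mathcal G_N\cap X_{2,1}$, then $\|p\|<\infty$ and $\inf_\Sigma(1+pp^*)>0$. For sufficiently small data, $\|p\|\le c\|(u_0,v_0)\|_{X_{2,1}}$ and $1+pp^*\ge1/3$.
\end{lem}

\section{Strategy of the proof of Theorem \ref{main}}\label{sStrategy}
\subsection{New coordinates}
For $t>|x|$ put $z_0=\sqrt{(t-x)/(t+x)}$ and $\lambda=\sqrt{z_0}\,\mu$. Then $\Theta=\frac\tau2(\mu^2+\mu^{-2})$, and $\|p\|$ is unchanged. If $N=0$, the Jost matrix, as a function of $\mu$, has the following properties with $\varsigma=1$.

\begin{framed}
\begin{rhp}\label{rhp}
The data are $\tau>0$, a sign $\varsigma=\pm1$ and an odd function $p$ on $\Sigma$.
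\begin{enumerate}
\item In each quadrant $M$ is holomorphic, bounded and continuous up to $\Sigma$, and $M(-\mu)=\sigma_3M(\mu)\sigma_3$.
\item For some $g$ with $|g|=1$, $M$ tends to $g^{\sigma_3}$ at $\infty$ and to $g^{-\sigma_3}$ at $0$ along rays off $\Sigma$.
\item With $\Theta=\frac\tau2(\mu^2+\mu^{-2})$, the boundary values from $\pm\Imag\mu^2>0$ satisfy
\[
 M_+=M_-\begin{pmatrix}1&-\varsigma p^*e^{i\Theta}\\-pe^{-i\Theta}&1+\varsigma pp^*\end{pmatrix}.
\]
\end{enumerate}
\end{rhp}
\end{framed}

We allow both signs because of the \emph{reflection} $\tilde f(\mu)=\overline{f(i\bar\mu)}$. It preserves $\Imag\mu^2$ and $e^{i\Theta}$, and takes $p^*$ to $-(\tilde p)^*$. So if $M$ is a solution for $(p,\varsigma)$, then $\tilde M$ is a solution for $(\tilde p,-\varsigma)$. Together with $\mu\mapsto-\mu$, this reduces the four stationary points $\pm1,\pm i$ of $\Theta$ to the single point $1$.

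Define $\nu:\R\to\R$ by $\nu(\mu^2)=\frac1{2\pi}\ln(1+\varsigma pp^*)$ and $\nu(0)=0$. Put $\nu_0=\nu(1)$ and
\begin{align}
 \delta(\mu)&=\exp\left\{\frac1i\int_{-1}^1\nu(\zeta)\Big(\frac1{\zeta-\mu^2}-\frac1{2\zeta}\Big)d\zeta\right\},\label{delta}\\
 \chi&=\nu_0\ln2+\int_{-1}^1\Big(\frac{\nu(\zeta)-\nu_0}{1-\zeta}+\frac{\nu(\zeta)}{2\zeta}\Big)d\zeta,\label{chi}\\
 b=b(p,\varsigma)&=\frac{r_0}{\sqrt{2\pi}}\,\Gamma(1-i\nu_0)\,e^{-\pi\nu_0/2+i\pi/4},\qquad r_0=p(1)e^{2i\chi-i\tau+i\nu_0\ln\tau}.\label{b}
\end{align}
From $|\Gamma(1-i\nu_0)|^2=\pi\nu_0/\sinh\pi\nu_0$ and $1+\varsigma|r_0|^2=e^{2\pi\nu_0}$ we get $|b|^2=\varsigma\nu_0$. The reflected problem has $\nu(-\zeta)$ in place of $\nu(\zeta)$, and $\tilde\delta$ in place of $\delta$. We set
\[
 b_1=b(p,\varsigma),\qquad b_2=i\,\overline{b(\tilde p,-\varsigma)},\qquad\br\mu=|\mu|+|\mu|^{-1}.
\]

\begin{thm}\label{general}
Suppose $\|p\|\le A$ and $1+\varsigma pp^*\ge1/A$. Fix $0<\theta<\pi/4$, and let $\Lambda$ be the union of the eight open rays from $0$ that make the angle $\theta$ with a half-axis. If $M$ solves Problem \ref{rhp} and $\tau\ge\tau_0$, then, after replacing $M$ by $-M$ if necessary, we have on $\Lambda$
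\begin{gather}
 |M\delta^{\sigma_3}-I|\le C\|p\|\tau^{-1/2},\label{G1}\\
 \left|M_{21}\delta+\frac1{\sqrt\tau}\Big(\frac{b_1}{\mu-\mu^{-1}}+\frac{b_2}{\mu+\mu^{-1}}\Big)\right|\le\frac{C\|p\|\tau^{-3/4}}{\br\mu}.\label{G2}
\end{gather}
The constants $C$ and $\tau_0$ depend only on $A$ and $\theta$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta=\pi/6$. By Lemma \ref{reg} one value of $A$ serves for all $(t,x)$, and $A=3$ serves for small data. Insert \eqref{G1} and \eqref{G2} into Proposition \ref{jost}(d). Since $\tau z_0=t-x$ and $\tau/z_0=t+x$, this gives
\[
 \sqrt{t-x}\,u=b_2-b_1+\cO(\|p\|\tau^{-1/4}),\qquad\sqrt{t+x}\,v=b_2+b_1+\cO(\|p\|\tau^{-1/4}).
\]
Return to the variable $\lambda$, and put $\kappa(\lambda^2)=\frac1{2\pi}\ln(1+pp^*)$ and $\kappa_\pm=\kappa(\pm z_0)$. Let $\chi_\pm$ be \eqref{chi} for $\nu(\zeta)=\kappa(\pm z_0\zeta)$. With $\sqrt{-z_0}=i\sqrt{z_0}$, define
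\begin{equation}\label{fpm}
 f_\pm\Big(\frac xt\Big)=\mp\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,p(\sqrt{\pm z_0})\,\Gamma(1\mp i\kappa_\pm)\,e^{-\pi\kappa_\pm/2\pm2i\chi_\pm}.
\end{equation}
Then $|f_\pm|^2=\pm\kappa_\pm$ is bounded, and \eqref{b} says that $b_1=-F_+$ and $b_2=F_-$. This is \eqref{asym}. The claim for small data follows from the bound on $\|p\|$ in Lemma \ref{reg}.
\end{proof}

\begin{remark}
Formula \eqref{fpm} agrees with the one printed in \cite{Sa} except for the sign of $f_+$ and one summand $\mp\kappa_\pm$ of the phase, which has a factor $2$ here. Our sign is the one that stationary phase gives for the linearized formula $v=-\frac1{2\pi i}\int_\R\lambda^{-1}pe^{-i\Theta}d(\lambda^2)$.
\end{remark}

\subsection{Summary of the proof of Theorem \ref{general}}
\noindent\textbf{Step 1.} In a sector around each half-axis we divide $M$ by a model whose reflection coefficient is constant. The jump of the quotient $E$ is a sum of products of three factors: an $H^1_{\rm loc}$ function vanishing at the stationary point, a Gaussian phase, and a holomorphic function of size $\sup|M|$.

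\smallskip\noindent\textbf{Step 2.} Cauchy integrals of such products are $\cO(\tau^{-1/4}\sup|M|)$. By the maximum principle, $M$ is bounded uniformly in $\tau$.

\smallskip\noindent\textbf{Step 3.} On $\Lambda$ the same integrals are $\cO(\tau^{-3/4})$. So $E$ is constant there up to that error, which is the theorem.

\smallskip
In Sections \ref{sPrep} and \ref{sQuot}, implied constants depend only on $A$ and $\theta$, and $\tau$ is large in terms of them.

\section{Preparation for the comparison}\label{sPrep}
In the sector $S=\{|\arg\mu|<\pi/4\}$ we use the coordinates
\[
 k=\mu-\mu^{-1},\qquad\eta=\sqrt\tau\,k,\qquad\text{so that}\quad\Theta=\tau+\eta^2/2.
\]
The map $\mu\mapsto k$ is conformal from $\Real\mu>0$ onto $\C\setminus\pm i[2,\infty)$ and takes $\R_+$ to $\R$. If $\arg\mu=\vartheta$, then $k=(|\mu|-|\mu|^{-1})\cos\vartheta+i\br\mu\sin\vartheta$. Hence $\Imag k$ has the sign of $\Imag\mu$. In $\overline S$, the point $k$ makes an angle of at least $|\vartheta|$ with the real line, and
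\begin{equation}\label{geom}
 \br\mu|\sin\vartheta|\le|k|\le\br\mu,\qquad\Big|\frac{d\mu}{dk}\Big|=\frac1{|1+\mu^{-2}|}\le\frac{2|\mu|}{\br\mu}.
\end{equation}

\subsection{The scalar factor}
Since $|\nu(\mu^2)|\lesssim|p|^2$, the function $\nu(\zeta)/\zeta$ is integrable. The real part of the exponent in \eqref{delta} is a Poisson integral, so $|\ln|\delta||\le\pi\sup|\nu|$. By dominated convergence, $\delta$ has unimodular limits along rays off $\Sigma$, with $\delta(0)\delta(\infty)=1$. On $\R_+$, $\delta_+/\delta_-$ equals $1+\varsigma|p|^2$ for $\mu<1$ and $1$ for $\mu>1$. Using the principal branch, put
\[
 d=\delta\,\eta^{i\nu_0}\qquad\text{in }S\setminus\R_+.
\]
Then $|d^{\pm1}|\lesssim1$ and $dd^*=1$. On $\R_+$ we therefore have
\begin{equation}\label{djump}
 |d_+d_-|=1,\qquad\frac{d_+}{d_-}=\begin{cases}1,&k>0,\\(1+\varsigma|p|^2)e^{-2\pi\nu_0},&k<0.\end{cases}
\end{equation}

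\begin{lem}\label{scalar}
The function $d$ is continuous up to $\R_+$ from either side. As a function of $k\in\R$, $r=p\,d_+d_-e^{-i\tau}$ satisfies $r(0)=r_0$ and $\|r'\|_{L^2(\R)}\lesssim\|p\|$.
\end{lem}
\begin{proof}
Put $\mu=e^{s/2}$ with $|\Imag s|<\pi/2$. Then $k=2\sinh\frac s2$ and
\[
 \ln\delta=\frac1{2i}\int_{-\infty}^0\Big(\nu(e^a)\coth\frac{a-s}2-\nu(-e^a)\tanh\frac{a-s}2\Big)da.
\]
Differentiate in $s$ and integrate the first term by parts. The boundary term $\frac{\nu_0}{2i}\coth\frac s2$ cancels $i\nu_0\partial_s\ln\eta$, so
\[
 \partial_s\ln d=\frac1{2i}\int_{-\infty}^0\Big(\partial_a[\nu(e^a)]\coth\frac{a-s}2+\frac{\nu(-e^a)}{2\cosh^2\frac{a-s}2}\Big)da.
\]
Here $\partial_a[\nu(e^a)]=\cO(|p||\partial_ap|)$ is bounded in $L^1\cap L^2$, and $\coth\frac{a-s}2-\frac2{a-s}$ is bounded. Thus $\partial_s\ln d$ is the Cauchy integral of an $L^2$ function plus a bounded holomorphic function. Such a Cauchy integral lies in the Hardy space $H^2$ of both half-planes. It follows that $\ln d$ extends continuously, and that $\partial_s\ln d_\pm$ is bounded in $L^2+L^\infty$. Hence $\|\partial_sr\|_{L^2(ds)}\lesssim\|p\|$, and $dk/ds\ge1$ gives the bound on $r'$. Finally, for $\mu>1$,
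\[
 \frac1i\ln d=\nu_0\ln\frac{\sqrt\tau(\mu^2+1)}\mu+\int_{-1}^1\Big(\frac{\nu(\zeta)-\nu_0}{\mu^2-\zeta}+\frac{\nu(\zeta)}{2\zeta}\Big)d\zeta.
\]
As $\nu$ is H\"older continuous near $1$, this tends to $\chi+\frac12\nu_0\ln\tau$ when $\mu\downarrow1$. So $r(0)=r_0$.
\end{proof}

\subsection{The model}
\begin{lem}\label{model}
There is a matrix $\Phi(\eta)$, holomorphic off $\R$ and continuous up to $\R$ from either side, with $|\Phi|\lesssim1$, $\det\Phi=1$ and
\[
 \Phi_+=\Phi_-V^0,\qquad V^0=\begin{pmatrix}1&-\varsigma\bar r_0e^{i\eta^2/2}\\-r_0e^{-i\eta^2/2}&e^{2\pi\nu_0}\end{pmatrix}.
\]
For $\theta\le|\arg\eta|\le\pi-\theta$ and $|\eta|\ge1$ it satisfies
\begin{equation}\label{Phiexp}
 \Phi(\eta)\eta^{-i\nu_0\sigma_3}=I+\frac B\eta+\cO\Big(\frac{|r_0|}{|\eta|^2}\Big),\qquad B=\begin{pmatrix}0&\varsigma\bar b\\-b&0\end{pmatrix}.
\end{equation}
\end{lem}
\begin{proof}
Weber's function $D_a(w)$ is entire in $a$ and $w$, and satisfies \cite[\S\S16.5--16.52]{WW}
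\begin{gather}
 D_a(w)=e^{-i\pi a}D_a(-w)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{-i\pi(a+1)/2}D_{-a-1}(iw),\label{conn}\\
 e^{w^2/4}D_a(w)=w^a\big(1+\cO(w^{-2})\big),\qquad|w|\ge1.\label{weber}
\end{gather}
Formula \eqref{weber} holds in closed subsectors of $|\arg w|<3\pi/4$. For $\pi/2\le\arg w\le\pi$ it holds with an additional term $\cO(w^{-a-1}e^{w^2/2})$. Both versions are locally uniform in $a$.

Let $\vartheta=-\pi/4$ for $\Imag\eta>0$ and $\vartheta=3\pi/4$ for $\Imag\eta<0$. Put
\[
 G_a(\eta)=e^{-ia\vartheta-i\eta^2/4}D_a(e^{i\vartheta}\eta),\qquad
 \Phi=\begin{pmatrix}G_{i\nu_0}&\varsigma\bar b\,G^*_{i\nu_0-1}\\-b\,G_{i\nu_0-1}&G^*_{i\nu_0}\end{pmatrix}.
\]
The argument of $e^{i\vartheta}\eta$ lies in $[-\pi/4,3\pi/4]$, so $G_a$ is bounded when $-1\le\Real a\le0$. In the region of \eqref{Phiexp} we have $\eta^{-a}G_a-1=\cO(\eta^{-2})$. The left side vanishes at $a=0$, so the Schwarz lemma improves this to $\cO(a\eta^{-2})$. Since $|\nu_0|+|b|\lesssim|r_0|$, we obtain \eqref{Phiexp}.

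For real $\eta$, formula \eqref{conn} with $w=e^{-i\pi/4}\eta$ reads
\[
 (G_a)_+-(G_a)_-=c_a\,e^{-i\eta^2/2}(G^*_{-\bar a-1})_-,\qquad c_a=\frac{\sqrt{2\pi}\,e^{-i\pi a/2-3\pi i/4}}{\Gamma(-a)}.
\]
By \eqref{b}, $bc_{i\nu_0-1}=r_0$, and then $c_{i\nu_0}=-\nu_0c_{i\nu_0-1}=-\varsigma\bar br_0$. For the columns $\Phi^1,\Phi^2$ of $\Phi$ this gives $\Phi^1_+=\Phi^1_--r_0e^{-i\eta^2/2}\Phi^2_-$. Complex conjugation gives $\Phi^2_+=\Phi^2_--\varsigma\bar r_0e^{i\eta^2/2}\Phi^1_+$. These two identities are the jump relation. As $\det V^0=1$, the function $\det\Phi$ is entire and bounded, and it equals $1$ by \eqref{Phiexp}.
\end{proof}

\subsection{An oscillatory integral}
The point of the next lemma is that it needs no bound on derivatives of $F$. This is why $F$ may contain the unknown $M$.

\begin{lem}\label{osc}
Let $\Omega$ be a closed sector with vertex $0$ and opening $\theta/2$, one of whose sides is a real half-axis $\ell$. Choose the sign so that $e^{\pm i\tau k^2/2}$ is bounded in $\Omega$. Let $F$ be continuous on $\Omega$, holomorphic inside, and $\cO(k^{-2})$ at infinity with any constant. If $h(0)=0$ and $h'\in L^2(\ell)$, then
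\[
 \left|\int_\ell hFe^{\pm i\tau k^2/2}dk\right|\lesssim\|h'\|_{L^2}\cdot
 \begin{cases}\tau^{-3/4}&\text{if }|F|\le1\text{ in }\Omega,\\
 \tau^{-1/4}&\text{if }|F|\le|k|^{-1}+|k-k_1|^{-1}\text{ in }\Omega,\end{cases}
\]
where $k_1$ is any point on the side of $\R$ opposite to $\Omega$.
\end{lem}
\begin{proof}
By symmetry let $\Omega=\{0\le\arg k\le\theta/2\}$, with sign $+$. By Fubini's theorem the integral equals
\[
 \int_0^\infty h'(a)\int_a^\infty F(k)e^{i\tau k^2/2}\,dk\,da.
\]
Turn the inner path into the ray $k=a+e^{i\theta/2}y$, $y\ge0$. On it $|e^{i\tau k^2/2}|\le e^{-c\tau(ay+y^2)}$ with $c=c(\theta)>0$. The Cauchy-Schwarz inequality in $a$ bounds the result by
\[
 \|h'\|_{L^2}\int_0^\infty e^{-c\tau y^2}\big\|e^{-c\tau ay}F(a+e^{i\theta/2}y)\big\|_{L^2_a(\R_+)}\,dy.
\]
The norm under the integral is $\lesssim(\tau y)^{-1/2}$ in the first case and $\lesssim y^{-1/2}$ in the second. Finally, $\int_0^\infty e^{-c\tau y^2}y^{-1/2}dy\lesssim\tau^{-1/4}$.
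\end{proof}

\section{Analysis of the quotient}\label{sQuot}
Let $M$ solve Problem \ref{rhp}. Put $\cM=\sup|M|$, which is finite, and $Y=M\delta^{\sigma_3}$. Along $\Lambda$, $Y$ tends to $g_1^{\sigma_3}$ at $\infty$ and to $g_1^{-\sigma_3}$ at $0$, where $g_1=g\delta(\infty)$ is unimodular.

\subsection{The quotient and its jumps}
Set $P_1=\Phi(\eta)\eta^{-i\nu_0\sigma_3}$ in $S$, and $R_1=B/\eta$. Make the same construction for $(\tilde p,-\varsigma)$ and reflect it back. This gives $P_2$ in $iS$, and $R_2$. The matrices $R_j$ are off-diagonal, odd and rational in $\mu$, with
\begin{equation}\label{R21}
 [R_1]_{21}=-\frac{b_1}{\sqrt\tau(\mu-\mu^{-1})},\qquad[R_2]_{21}=-\frac{b_2}{\sqrt\tau(\mu+\mu^{-1})}.
\end{equation}
For large $\tau$ we have $|R_2|\le\frac12$ in $S$ and $|R_1|\le\frac12$ in $iS$. Define
\[
 E=YP_1^{-1}(I-R_2)\ \text{ in }S,\qquad E=YP_2^{-1}(I-R_1)\ \text{ in }iS,\qquad E(-\mu)=\sigma_3E(\mu)\sigma_3.
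\]
The quotient belonging to $\tilde M$ is $\tilde E$. The last factors make the pieces agree to first order. Indeed, by \eqref{geom} and \eqref{Phiexp}, on $\Lambda$ and on both sides of the four diagonals $\Real\mu^2=0$,
\begin{equation}\label{match}
 E=Y\Big(I-R_1-R_2+\cO\Big(\frac{\|p\|}{\tau\br\mu^2}\Big)\Big),\qquad|R_j|\lesssim\frac{\|p\|}{\sqrt\tau\br\mu}.
\end{equation}

We compute the jump on $\R_+$. In $S$ we have $E=m\Phi^{-1}(I-R_2)$ with $m=Md^{\sigma_3}$, and
\[
 m_+=m_-V,\qquad V=\begin{pmatrix}d_+/d_-&-\varsigma\bar re^{i\eta^2/2}\\-re^{-i\eta^2/2}&(1+\varsigma|p|^2)d_-/d_+\end{pmatrix}.
\]
Put $h=r-r_0$ and
\[
 W^u=\begin{pmatrix}0&-\varsigma\bar he^{i\eta^2/2}\\0&0\end{pmatrix},\qquad
 W^l=\begin{pmatrix}0&0\\-he^{-i\eta^2/2}&0\end{pmatrix}.
\]
By \eqref{djump}, $V_{11}=V^0_{11}=1$ for $k>0$, and $V_{22}=V^0_{22}=e^{2\pi\nu_0}$ for $k<0$. It follows that
\[
 V-V^0=VW_++W_-V^0,\qquad(W_+,W_-)=\begin{cases}(W^u,W^l),&k\ge0,\\e^{-2\pi\nu_0}(W^l,W^u),&k<0.\end{cases}
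\]
Three entries of this identity are immediate, and the fourth follows from $\det V=\det V^0=1$. Since $m_+\Phi_+^{-1}-m_-\Phi_-^{-1}=m_-(V-V^0)\Phi_+^{-1}$, we obtain
\begin{equation}\label{split}
 E_+-E_-=J_++J_-,\qquad J_\pm=m_\pm W_\pm\Phi_\pm^{-1}(I-R_2).
\end{equation}
On each half of the $k$-axis, $J_\pm$ has the form treated in Lemma \ref{osc}. It is the product of $h$ or $\bar h$, an exponential that is bounded in the adjacent quadrant with $\pm\Imag k>0$, and a function that is holomorphic and $\cO(\cM)$ on that side of $\R_+$ in $S$.

\subsection{Cauchy's formula}
Let $\Xi$ be the union of the four half-axes and the four diagonals, oriented away from $0$. Let $[E]$ be the left boundary value of $E$ minus the right one. In each of the eight sectors $E$ is holomorphic, bounded, and continuous up to $\Xi\setminus\{0\}$. Adding Cauchy's formulas for these sectors gives, for $\mu_1,\mu_2\notin\Xi$,
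\begin{equation}\label{cauchy}
 E(\mu_1)-E(\mu_2)=\frac1{2\pi i}\int_\Xi[E]\,K\,d\mu,\qquad K=\frac1{\mu-\mu_1}-\frac1{\mu-\mu_2}.
\end{equation}

\begin{lem}\label{rays}
Let $\mu_1\notin\Xi$ and $\mu_2\in\Lambda$.
\begin{itemize}
\item[(i)] Let $\ell$ be a ray of $\Xi$, and let $\mu_1$ be at least as far from $\ell$ in angle as $\Lambda$ is. Then $|\int_\ell[E]K\,d\mu|\lesssim\cM\|p\|\tau^{-3/4}$. If $\mu_1=-\mu_2$, the bound improves by the factor $\br{\mu_1}^{-1}$.
\item[(ii)] If $\pm\Imag\mu_1<0$, then $|\int_0^\infty J_\pm K\,d\mu|\lesssim\cM\|p\|\tau^{-1/4}$.
\end{itemize}
\end{lem}
\begin{proof}
If $\mu$ is separated in angle from $\mu_1$ and $\mu_2$, then $|\mu-\mu_j|\gtrsim|\mu|+|\mu_j|$. Hence
\begin{equation}\label{K}
 |K|\lesssim\frac1{|\mu|},\qquad\text{and}\qquad|K|\lesssim\frac{|\mu_1|}{|\mu|^2+|\mu_1|^2}\le\frac{\br\mu}{|\mu|\br{\mu_1}}\quad\text{if }\mu_1=-\mu_2.
\end{equation}
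On a diagonal, $|[E]|\lesssim\cM\|p\|\tau^{-1}\br\mu^{-2}$ by \eqref{match}, and (i) follows by integration.

Among the half-axes it suffices, by symmetry, to treat $\R_+$. Insert \eqref{split}, pass to the variable $k$ and split the integral at $k=0$. We have $h(0)=0$ and $\|h'\|_{L^2}\lesssim\|p\|$ by Lemma \ref{scalar}. The sectors $\Omega$ of Lemma \ref{osc} correspond to points with $|\arg\mu|\le\theta/2$. In the sectors we need, $K\,d\mu/dk$ therefore has no pole, and it is $\cO(k^{-2})$ at infinity.

In case (i), \eqref{geom} and \eqref{K} give $|K\,d\mu/dk|\lesssim1$, and $\lesssim\br{\mu_1}^{-1}$ if $\mu_1=-\mu_2$. The first bound of Lemma \ref{osc} applies.

In case (ii) we claim that $|K\,d\mu/dk|\lesssim|k|^{-1}+|k-k_1|^{-1}$, where $k_1=\mu_1-\mu_1^{-1}$. By \eqref{geom}, the term with $\mu_2$ is $\lesssim\br\mu^{-1}\le|k|^{-1}$. So is the term with $\mu_1$ when $|\mu_1|\le|\mu|/2$. Otherwise we write
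\[
 \frac1{\mu-\mu_1}\frac{d\mu}{dk}=\frac{1+(\mu\mu_1)^{-1}}{1+\mu^{-2}}\cdot\frac1{k-k_1},
\]
and the first factor is bounded. Since $\pm\Imag k_1<0$, the second bound of Lemma \ref{osc} applies.
\end{proof}

\subsection{The a priori bound and the asymptotics}
\begin{lem}\label{apriori}
If $\tau$ is large in terms of $A$ and $\theta$, then $\cM\lesssim1$.
\end{lem}
\begin{proof}
Fix $\mu_0>0$. Apply \eqref{cauchy} with $\mu_2\in\Lambda$ and $\mu_1=\mu_0+iy$, where $y>0$ is small. Lemma \ref{rays} bounds every contribution except that of $J_+$. It bounds that one too once $\mu_1$ is replaced by $\mu_0-iy$. The replacement changes it by the Poisson integral of $J_+$, which tends to $J_+(\mu_0)$ as $y\downarrow0$ because $J_+$ is bounded and continuous. Therefore
\[
 |E_+(\mu_0)-J_+(\mu_0)-E(\mu_2)|\lesssim\cM\tau^{-1/4}.
\]
Let $\mu_2\to\infty$, so that $E(\mu_2)\to g_1^{\sigma_3}$. By \eqref{split},
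\[
 E_+-J_+=M_+\,d_+^{\sigma_3}(I-W_+)\Phi_+^{-1}(I-R_2).
\]
Each factor after $M_+$ has a bounded inverse; in particular $(I-W_+)^{-1}=I+W_+$. Thus $|M_+|\lesssim1+\cM\tau^{-1/4}$ on $\R_+$. The jump relation gives the same bound for $M_-$, and symmetry gives it on all of $\Sigma$. The maximum principle for bounded holomorphic functions in a quadrant (Phragm\'en-Lindel\"of) now yields $\cM\lesssim1+\cM\tau^{-1/4}$. Since $\cM$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{cauchy} and Lemmas \ref{rays}(i) and \ref{apriori}, for $\mu,\mu_1,\mu_2\in\Lambda$,
\[
 |E(\mu_1)-E(\mu_2)|\lesssim\|p\|\tau^{-3/4},\qquad
 2|E_{21}(\mu)|=|E_{21}(\mu)-E_{21}(-\mu)|\lesssim\frac{\|p\|\tau^{-3/4}}{\br\mu}.
\]
Letting $\mu_1\to0$ and $\mu_2\to\infty$ gives $|g_1^2-1|\lesssim\|p\|\tau^{-3/4}$. After a possible change of the sign of $M$, we thus have $E=I+\cO(\|p\|\tau^{-3/4})$ on $\Lambda$. With \eqref{match} this proves \eqref{G1}. The $21$-entry of \eqref{match} reads
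\[
 Y_{21}=Y_{22}[R_1+R_2]_{21}+E_{21}+\cO(\|p\|\tau^{-1}\br\mu^{-2}).
\]
Here $Y_{21}=M_{21}\delta$ and $Y_{22}=1+\cO(\tau^{-1/2})$, so \eqref{R21} gives \eqref{G2}.
\end{proof}

\section{Soliton resolution}\label{sSol}
We remove the poles by Darboux matrices and apply Theorem \ref{general} to what remains. For the Schr\"odinger equation this strategy is used in \cite{CP,KT}; for Darboux matrices of \eqref{mtm} see \cite{De}. As in \cite{Sa}, we take from \cite{KM} that there is an $N$-soliton, smooth and rapidly decaying, for any prescribed eigenvalues and non-zero norming constants. With $\kappa$ as in \eqref{fpm}, put
\begin{equation}\label{Ctilde}
 \delta_j(z_0)=\exp\left\{\frac1i\int_{-z_0}^{z_0}\kappa(z)\Big(\frac1{z-\lambda_j^2}-\frac1{2z}\Big)dz\right\},\qquad
 \widetilde C_j=C_j\,\delta_j(|\lambda_j|^2)^2.
\end{equation}
Thus $\delta_j(z_0)$ is the value of $\delta$ at $\lambda=\lambda_j$. Constants may now depend on $u_0,v_0,\varepsilon$.

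\begin{proof}[Proof of Theorem \ref{solres}]
\textbf{Step 1: factorization.}
Write $\lambda_j=\rho_je^{i\gamma_j}$, and put $\omega_j=\lambda/\lambda_j-\lambda_j/\lambda$, $\omega=\prod_j\omega_j$ and $\mathcal B=\omega/\omega^*$. For a line $\xi=[\xi':\xi'']\in\mathbb{CP}^1$ let $\Delta=e^{-i\gamma_j}|\xi'|^2+e^{i\gamma_j}|\xi''|^2\neq0$ and
\[
 T_j(\lambda;\xi)=\begin{pmatrix}\frac{a\lambda}{\rho_j}-\frac{\bar a\rho_j}\lambda&-\bar c\\c&\frac{\bar a\lambda}{\rho_j}-\frac{a\rho_j}\lambda\end{pmatrix},\qquad
 a=\frac\Delta{|\Delta|},\quad c=-\frac{2i\sin(2\gamma_j)\overline{\xi'}\xi''}{|\Delta|}.
\]
This matrix is smooth in $\xi$. Substitution shows that $\ker T_j(\lambda_j;\xi)=\xi$, that $\det T_j=\omega_j\omega_j^*$, and that the adjugate of $T_j(\cdot\,;\xi)$ is $T_j(\cdot\,;\xi^\perp)$.

Let $\xi$ be spanned by the second column of $M$ at $\lambda_1$. By Proposition \ref{jost}(e), the matrix $T_1(\cdot\,;\xi)M\diag(1/\omega_1^*,1/\omega_1)$ is regular at $\lambda_1$. It has both symmetries of $M$, so it is also regular at $-\lambda_1$ and $\pm\bar\lambda_1$. It satisfies (a), (b), (c), (e) with the remaining poles, with $p\,\omega_1/\omega_1^*$ in place of $p$, with $ae^{-i\gamma_1}g$ in place of $g$, and with new norming constants. Repeating this $N$ times and inverting, we get
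\begin{equation}\label{fact}
 M=TM^0\diag(1/\omega,1/\omega^*),\qquad T=T_1(\cdot\,;\xi_1)\cdots T_N(\cdot\,;\xi_N),
\end{equation}
where $\det M^0=1$ and $M^0$ solves Problem \ref{rhp} for $(p\mathcal B,1)$.

Condition (e) for $M$ says that $T(\lambda_j)$ annihilates the line
\[
 l_j=M^0(\lambda_j)\,[1:C_jX_j],\qquad X_j=-\mathcal B'(\lambda_j)e^{-i\Theta(\lambda_j)}.
\]
As $T_n(\lambda_j)$ is invertible for $n\ne j$, this means $\xi_j=T_{j+1}(\lambda_j)\cdots T_N(\lambda_j)\,l_j$. These relations determine $\xi_N,\dots,\xi_1$ in turn as smooth functions of $l=(l_j)\in(\mathbb{CP}^1)^N$.

The coefficients of $\lambda^{\pm N}$ in $T$ are diagonal, with entries of modulus $\prod_j\rho_j^{\mp1}$. Hence
\[
 \mathcal U(l)=-\lim_{\lambda\to0}\lambda^{-1}T_{21}/T_{11},\qquad\mathcal V(l)=-\lim_{\lambda\to\infty}\lambda T_{21}/T_{11}
\]
are smooth functions on a compact manifold. They are therefore Lipschitz, and they depend on $(t,x)$ only through $l$. With $q=M^0_{21}/M^0_{11}$ we have $M_{21}/M_{11}=(T_{21}+T_{22}q)/(T_{11}+T_{12}q)$. So Proposition \ref{jost}(d) gives, along a ray,
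\begin{equation}\label{UV}
 |u-\mathcal U(l)|\le\limsup_{\lambda\to0}|q/\lambda|,\qquad|v-\mathcal V(l)|\le\limsup_{\lambda\to\infty}|\lambda q|.
\end{equation}
For the $N$-soliton, $M^0$ has no jump, so $M^0=\pm I$ by Liouville's theorem and (c). Thus $u_{sol}=\mathcal U(l^{sol})$ and $v_{sol}=\mathcal V(l^{sol})$ with $l_j^{sol}=[1:\widetilde C_jX_j]$.

\smallskip\noindent\textbf{Step 2: estimates.}
On $\Sigma$ we have $|\mathcal B|=1$ and $|\lambda\mathcal B'|\lesssim1$. So Theorem \ref{general} applies to $M^0$, with the same $\delta$. In the cone under consideration, $z_0^{\pm1}$ is bounded and $\tau$ is comparable to $t$. By \eqref{G1} and \eqref{G2}, the right sides of \eqref{UV} are $\cO(\tau^{-1/2})$. It remains to show that $l_j$ is within $\cO(\tau^{-1/2})$ of $l_j^{sol}$.

Choose $\theta$ so small that all $\lambda_j$ lie between the two rays of $\Lambda$ in the second quadrant. By the maximum principle, \eqref{G1} holds at $\lambda_j$. Hence $l_j$ is within $\cO(\tau^{-1/2})$ of $[1:C_j\delta_j(z_0)^2X_j]$. Put $y=\ln(|\lambda_j|^2/z_0)$. Then $\delta_j$ is Lipschitz in $y$ and bounded above and below, and $\Imag\Theta(\lambda_j)=\tau\sin(2\gamma_j)\sinh y$. The chordal distance from $[1:C_j\delta_j(z_0)^2X_j]$ to $l_j^{sol}$ is therefore
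\[
 \lesssim|y|\min(|X_j|,|X_j|^{-1})\lesssim|y|\,e^{-\tau|y\sin2\gamma_j|}\lesssim\tau^{-1}.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{reg}}\label{app}
This is the usual Volterra series argument, applied to the transformed spectral problem of \cite{PS}. Let $t=0$, let $z=\lambda^2$ be real with $|z|\ge1$, and put $w=(z-z^{-1})/2$. The vector $Z=(\varphi_1^-,\ e^{iwx}(v\varphi_1^-+\lambda\varphi_2^-))^T$ tends to $(1,0)^T$ as $x\to-\infty$ and to $(\alpha,\lambda\beta)^T$ as $x\to+\infty$. It solves $Z_x=e^{-iwx\sigma_3/2}Qe^{iwx\sigma_3/2}Z$, where
\[
 Q=\begin{pmatrix}\frac i4(|u|^2+|v|^2)&-\frac i2\bar v\\v_x+\frac i2|u|^2v+\frac i2u&-\frac i4(|u|^2+|v|^2)\end{pmatrix}
 -\frac i{2z}\begin{pmatrix}\bar uv&-\bar u\\v+\bar uv^2&-\bar uv\end{pmatrix}.
\]
Let $q(x)$ be the largest modulus of an entry of these two matrices. With $n_0=\|(u,v)\|_{X_{2,1}}$ we have $a:=\|q\|_{L^1}+\|xq\|_{L^2}\le C(n_0+n_0^3)$.

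By iteration, each of $\alpha-1$ and $\lambda\beta$ is a sum over $n\ge1$ of at most $4^n$ terms
\[
 z^{-j}\int_{x_1>\dots>x_n}q_1(x_1)\cdots q_n(x_n)\,e^{iw\sum_l\epsilon_lx_l}\,dx,\qquad0\le j\le n,\quad|q_l|\le q,\quad\epsilon_l\in\{0,\pm1\}.
\]
Such a term is at most $a^n/n!$ in modulus. Its $z$-derivative has norm at most $Cn\,a^n/(n-1)!$ in $L^2(|z|>1)$. Indeed, the derivative of $z^{-j}$ is at most $n/z^2$ in modulus. If the derivative produces a factor $\epsilon_lx_l$, we use Plancherel's theorem in $x_l$, Minkowski's inequality in the other variables, and $\frac12\le dw/dz\le1$. Summing, we find
\[
 \sup_{|z|\ge1}\big(|\alpha-1|+|\lambda\beta|\big)+\|\partial_z\alpha\|_{L^2(|z|>1)}+\|\partial_z(\lambda\beta)\|_{L^2(|z|>1)}\le Cae^{Ca}.
\]
By the Riemann-Lebesgue lemma, only the terms with $j=0$ and all $\epsilon_l=0$ survive as $z\to\pm\infty$. So $\alpha\to\exp\frac i4\int_\R(|u|^2+|v|^2)$, and by Lindel\"of's theorem this limit is uniform in $\Imag z\le0$.

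Since $\alpha$ has no zero on $\Sigma$, the function $1/\alpha$ is bounded for real $|z|\ge1$. Thus $\lambda p=\lambda\beta/\alpha$ is bounded there, with derivative in $L^2$. The part of $\|p\|^2$ coming from $|z|\ge1$ is at most
\[
 C\int_{|z|>1}\big(|\partial_z(\lambda p)|^2+z^{-2}|\lambda p|^2\big)dz<\infty.
\]
For small data, $|\alpha-1|\le\frac12$ and this integral is $\cO(n_0^2)$.

For $|z|\le1$ use the second vector in \eqref{gauge}. The substitution $(u,v,\lambda)\mapsto(v,u,\lambda^{-1})$ turns $L$ into $-L$, so the same argument applies to $\alpha$ and $\lambda^{-1}\beta$ as functions of $1/z$. Finally, $1+pp^*=|\alpha|^{-2}$ on $\Sigma$ by \eqref{scat}, which gives both lower bounds.\qed

\end{document}
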